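# Krotov-Hopfield Neuromodulation Provably Yields Exponentially Smaller RBMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competitive modulation of synaptic updates was recently found, in experiments, to make restricted Boltzmann machines (RBMs) smaller, less sensitive to initialization and less prone to overfitting. We prove stronger forms of these three effects for high-dimensional clustered data. On a mixture of $K$ binary prototypes, contrastive divergence from LeCun initialization fails at every hidden-layer size up to $e^{cK}$, and keeps failing for a superpolynomial number of updates. On the noiseless version of the same data, the original Krotov-Hopfield modulation succeeds with $K^6$ units. We then introduce a thresholded modulation that learns any separated mixture of $K$ noisy prototypes with exactly $K$ units, from every initialization. It comes arbitrarily close to the optimal reconstruction error, attains the Bayes classification error, and retains both under prolonged training on a finite dataset. Its size is optimal up to a constant factor.

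---

Synapses in the brain change in response to local activity and to a few broadcast signals [1]. Restricted Boltzmann machines (RBMs) trained by contrastive divergence (CD) [2] use only the first kind of information. Their hidden units are not connected to one another, so little prevents many of them from learning the same feature.

Tambaş, Subaşı and Kabakçıoğlu [3] supplied a broadcast signal by interleaving CD with the competitive rule of Krotov and Hopfield (KH) [4]. On MNIST they reported better reconstruction and classification, a tenfold saving in hidden units, similar results for two initializations, and almost no overfitting. They attributed the gains to reduced redundancy. Their evidence is numerical, and leaves open how large the advantage can be and whether longer CD training would remove it.

Existing theory does not settle these questions. Hidden units first align with the leading principal component of the data [5,6], and further components can follow in a cascade of transitions [7]. The analysis of Ref. [7] uses Gaussian hidden units, or spreads each pattern over extensively many binary ones. Rigorous training results cover spiked data [8] and a one-step scheme for variational inference [9]. Freezing of the Gibbs chain has been derived under the assumption that the fields diverge [10]. Winner-take-all plasticity is known to have mixture-model parameters as its equilibria [11]. For Gaussian mixtures, the global guarantee for gradient EM in Ref. [12] uses a random start and order $K\log K$ components. We know of no proof that competition reduces the size of a trained RBM.

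In this Letter, we prove that the reduction can be exponential. We first show that the cascade can stop at its first step, with every hidden unit locked onto one factor. We then show that the algorithm of Ref. [3] avoids this collapse. Finally, we give a new modulation that needs one unit per prototype and works from any initial state. The results are theorems about model data in high dimension, and we report no experiments. Complete proofs are in the Supplemental Material.

*RBM Setting.—* We take $\mathbf v\in\{\pm1\}^N$, $\mathbf h\in\{0,1\}^M$ and the energy $-\mathbf v^\top\mathbf W\mathbf h-\mathbf a\cdot\mathbf v-\mathbf b\cdot\mathbf h$. With $\sigma(z)=1/(1+e^{-z})$,

$$
\begin{aligned}
P(h_j=1|\mathbf v)&=\sigma(J_j), & J_j&=b_j+\mathbf W_j\cdot\mathbf v,\\
\mathbb E[v_i|\mathbf h]&=\tanh F_i, & \mathbf F&=\mathbf a+\mathbf W\mathbf h .
\end{aligned}\tag{1}
$$

A $\mathrm{CD}_k$ update draws $n_b$ independent examples. For each example $\mathbf v$ it samples $\mathbf h$, and then runs $k$ Gibbs steps to obtain $(\mathbf v',\mathbf h')$. With $\langle\cdot\rangle$ the minibatch average,

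$$
\delta W_{ij}=\eta\langle v_ih_j-v_i'h_j'\rangle,\quad
\delta a_i=\eta\langle v_i-v_i'\rangle,\quad
\delta b_j=\eta\langle h_j-h_j'\rangle. \tag{2}
$$

No parameter moves by more than $2\eta$ in one update. Throughout,

$$
\eta\le 1/N,\qquad \sqrt N\le n_b\le T,\qquad 1\le k\le T,\qquad T=\exp(N^{1/4}),
$$

and $T$ is the horizon over which we follow the training. The bound on $\eta$ is of the order of the inverse top eigenvalue of the data covariance. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. LeCun initialization means independent $W_{ij}\sim\mathcal N(0,1/N)$ and zero biases.

Reconstruction is measured on a fresh example, with $\mathbf h\sim p(\mathbf h|\mathbf v)$:

$$
\mathrm{MSE}=\frac1N\sum_i\mathbb E\,[v_i-\tanh F_i(\mathbf h)]^2 .
$$

For classification, one visible unit $i$ is the label and is predicted from the others, as in a classification RBM [13]. Summing out $\mathbf h$ and applying the mean value theorem gives the log-odds

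$$
\Lambda_i=2\Big(a_i+\sum_jW_{ij}\hat h_j\Big), \tag{3}
$$

where $\hat h_j$ is the value of $\sigma$ at a point within $2|W_{ij}|$ of $J_j$.

*Prototype Data.—* An example is generated by picking a prototype $\boldsymbol\xi^c\in\{\pm1\}^N$, $c=1,\dots,K$, with probability $p_c$. Each entry is then flipped independently with probability $(1-m)/2$, where $0<m\le1$. No classifier has error below $(1-m)/2$. Reconstruction has a similar floor.

**Proposition 1.** *Let $M=o(N)$.*

*(i) Every RBM has $\mathrm{MSE}\ge1-m^2-o(1)$.*

*(ii) Suppose the prototypes are equiprobable with independent uniform entries, and $M+1\le K/10$. Then w.h.p. every RBM has $\mathrm{MSE}\ge1-m^2+m^2/10-o(1)$.*

*Both statements also hold for the mean error on a fixed set of $\Theta(N)$ pixels.*

We compare the training methods on an ensemble $\mathcal D_m$ with one coarse feature and many fine ones. Split the pixels into sets $A$ and $B$, with $|A|=N/6$. Let $L=\lceil C_0\log N\rceil$ for a large constant $C_0$, and draw independent uniform patterns $\boldsymbol\pi^1,\dots,\boldsymbol\pi^L$ on $B$. The $K=4L$ equiprobable prototypes are

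$$
(s\mathbf 1_A,\ \pm\boldsymbol\pi^l),\qquad s=\pm1,\quad l=1,\dots,L. \tag{4}
$$

W.h.p. distinct patterns have inner product $O(\sqrt N\log N)$. The largest overlap between distinct prototypes is then $2N/3$, attained by two that differ only in $s$.

*Competitive Updates.—* The bottom-up rule of Ref. [3] ranks the hidden units by $I_j=\mathbf W_j\cdot\mathbf v$. It sets $g_j=1$ for the winner, $g_j=-\Delta$ for the runner-up and $g_j=0$ for the rest. Before each CD update it adds

$$
\delta W^{KH}_{ij}=\varepsilon\,\frac{\Phi_{ij}}{\max_{i,j}|\Phi_{ij}|},\qquad
\Phi_{ij}=\big\langle g_j\,(R^2v_i-I_jW_{ij})\big\rangle . \tag{5}
$$

This rule leaves the biases unchanged, and it does not move a unit that never reaches the top two ranks.

Our *thresholded* rule changes both features. Let $X_j=(\mathbf W_j,\,b_j+\Gamma)$ be the displacement of unit $j$ from a silent rest state, and let $\phi(\mathbf v)=G\,(\mathbf v,-\vartheta N)$. Before each CD update, take one example $\mathbf v$ from the minibatch, rank the units by $J_j(\mathbf v)$, and set

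$$
X_j\leftarrow\begin{cases}
(1-\varepsilon)X_j+\varepsilon\,\phi(\mathbf v) & \text{for the winner},\\
(1-\lambda)(1-\Delta)X_j & \text{for any other unit with } J_j>0,\\
(1-\lambda)X_j & \text{otherwise},
\end{cases}\tag{6}
$$

together with $\mathbf a\leftarrow(1-\lambda)\mathbf a$. The winner's identity is the only nonlocal information used. The step costs $O(NM)$ operations, against $O(kn_bNM)$ for CD.

The ingredients of Eq. (6) have classical sources: competitive Hebbian learning [14], the fast commitment and match threshold of adaptive resonance theory [15], penalization of rivals [16], and recycling of little-used units [17]. Our contribution is their combination with CD and the guarantee proved for it.

*Collapse of the Standard RBM.—* The negative result holds for a much wider class of data than Eq. (4).

**Theorem 1.** *Fix $\rho\in(0,1)$, $m\in(0,1]$ and $\delta\in(0,1)$. Let $L=\lceil C_0\log N\rceil$, with $C_0$ large enough in terms of $\rho$ and $m$. On a set $A$ of $\rho N$ pixels let $v_i=sn_i$, where $s$ is a fair sign and the $n_i$ are independent signs of mean $m$. On the complement $B$, let $\mathbf v_B$ have any distribution that is independent of $(s,\mathbf n)$, has mean zero and satisfies $\mathbb E\,\mathbf v_B\mathbf v_B^\top\preceq(N/L)\,\mathbf I$.*

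*Run $\mathrm{CD}_k$ on fresh examples from LeCun initialization, with $\log N\le M\le N^{1/6}$. Then w.h.p., at every update $t\le T$,*

$$
|a_i|+\sum_j|W_{ij}|\le\delta\qquad\text{for all } i\in B. \tag{7}
$$

*Moreover, there are fixed signs $s_j$ such that for $1/(\eta M)\le t\le T$, a fresh example produces $h_j=\mathbb 1\{s=s_j\}$ for all $j$, except with probability $\exp[-\Omega(N^{1/3})]$.*

The reconstruction error on $B$ is therefore at least $(1-\delta)^2$ at all times, so early stopping does not help. By Eq. (3), a label in $B$ is always assigned a probability within $\delta/2$ of $1/2$. After the collapse, no readout of the sampled hidden state predicts that label with a nonvanishing advantage over chance.

The mechanism is a mismatch of time scales. The coarse factor saturates every hidden unit long before the negative phase becomes appreciable. From then on, all units of the same sign receive identical updates and cannot specialize. This resembles gradient starvation in supervised learning [18].

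*KH-modulated RBMs.—* A rank gate responds to differences between currents even when the sigmoids are saturated. The original rule already benefits from this.

**Theorem 2.** *On $\mathcal D_1$, interleave Eq. (5) with $\mathrm{CD}_k$ from LeCun initialization. Take $M=K^6$, $\Delta=0.4$, $R=N$ and $\varepsilon_t=(1-t/S)^{3/2}$ for $0\le t<S=K^2$. At the end of this schedule, w.h.p., both the MSE and the classification error are $o(1)$.*

The value of $\Delta$ and the form of the schedule are those of Ref. [3]. The thresholded rule needs far fewer units and covers general noisy prototypes.

**Theorem 3.** *Fix $m\in(0,1)$, $q\in[0,1)$ and a small $\delta>0$, and let $\beta=\operatorname{artanh}m$. Suppose that $\boldsymbol\xi^c\cdot\boldsymbol\xi^{c'}\le qN$ for $c\ne c'$, and that $p_c\ge p\ge N^{-1/3}$ for all $c$. Let $K\le M\le N$. Let the initial parameters be arbitrary, with absolute values at most $D$, where $D\ge2$. Draw the minibatches from the population, or from a training set of at least*

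$$
n_0=CK\log^2N/(p\delta^2)
$$

*examples, where $C=C(m,q)$. Interleave Eq. (6) with $\mathrm{CD}_k$, using*

$$
\alpha=\frac{m^2(1-q)}2,\quad \vartheta=m^2-\alpha,\quad G=\frac\beta m,\quad \Gamma=\frac{\alpha^2GN}4,\quad 1-\frac\alpha2\le\Delta\le1 .
$$

*There is an explicit schedule for $(\varepsilon,\lambda)$, switching the modulation off after $S\le n_0+Cp^{-1}\log N\log(ND)$ updates, for which the following holds w.h.p. at every $S\le t\le T$.*

*Each prototype has its own hidden unit. A fresh example of class $c$ activates that unit and no other, except with probability $e^{-\Omega(N)}$, and the resulting fields satisfy $|F_i-\beta\xi_i^c|\le\delta$. Consequently*

$$
\mathrm{MSE}\le1-m^2+\delta^2+o(1),\qquad \text{classification error}\le\frac{1-m}2+o(1).
$$

The initial state may be the collapsed state of Theorem 1. The bounds concern fresh examples and hold uniformly in time, so superpolynomially many passes through a small training set cause no overfitting.

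These results can now be compared on $\mathcal D_m$, which meets the hypotheses of Theorem 1. Indeed, the second-moment matrix on $B$ is $(m^2/L)\sum_l\boldsymbol\pi^l\boldsymbol\pi^{l\top}+(1-m^2)\mathbf I$, whose norm is at most $(5/6+o(1))N/L$.

For $\log N\le M\le N^{1/6}$, Theorem 1 and Proposition 1(i) give an excess MSE of at least $5m^2/6-2\delta-o(1)$. For $M+1\le L/10$, apply Proposition 1(ii) on $B$ to each of the four sign choices in Eq. (4). This gives an excess of at least $m^2/12-o(1)$, and it covers all $M<\log N$ once $C_0\ge20$. Since $N^{1/6}=e^{\Theta(K)}$, we obtain Table I.

**Table I.** Reconstruction on $\mathcal D_m$. Excess error is the MSE minus $1-m^2$, up to $o(1)$, and $c>0$ is a constant.

| Training | Initialization | Hidden units | Excess error | Valid at |
|---|---|---|---|---|
| Any | any | $M\le K/40-1$ | $\ge m^2/12$ | all times |
| Standard CD | LeCun | every $M\le e^{cK}$ | $\ge m^2/12$ | $t\le T$ |
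| Original KH, $m=1$ | LeCun | $K^6$ | $0$ | $t=S$ |
| Thresholded KH, $m<1$ | any | $K$ | $\le\delta^2$ | $S\le t\le T$ |

The scope of these statements is limited in several ways. They are asymptotic and do not establish a higher MNIST accuracy than Ref. [3], whose learning rate is also larger than ours. Theorem 1 concerns LeCun initialization, and Theorem 2 concerns the bottom-up rule with $R$ so large that its homeostatic term is negligible. In Theorems 2 and 3 it is the modulation that finds the features, and we prove that CD does not destroy them. The hyperparameters of Theorem 3 depend on $m$, $q$ and $p$.

In conclusion, redundancy among hidden units can cost a standard RBM an exponential factor in size, and a broadcast competition removes this cost. With thresholds and a leak, the competition reaches the optimal size up to a constant factor, from any starting point and without later overfitting. Testing Eq. (6) on image data, and extending the guarantee to distributed codes with many active units, are the natural next steps.

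---

## Supplemental Material

### A. The size bound and a confinement lemma

*Proof of Proposition 1.* An RBM has at most $2^M$ reconstruction vectors $\mathbf r(\mathbf h)=\tanh\mathbf F(\mathbf h)$. Condition on the class $c$ and put $\boldsymbol\mu=m\boldsymbol\xi^c$. Then

$$
\|\mathbf v-\mathbf r\|^2=\|\mathbf v-\boldsymbol\mu\|^2+\|\boldsymbol\mu-\mathbf r\|^2-2(\mathbf v-\boldsymbol\mu)\cdot(\mathbf r-\boldsymbol\mu).
$$

For fixed $\mathbf r$, the last term is centered and sub-Gaussian with variance proxy $O(N)$. Its expected maximum over $2^M$ choices is $O(\sqrt{MN})$. Hence

$$
\mathrm{MSE}\ge1-m^2+\frac1N\sum_cp_c\min_{\mathbf h}\|m\boldsymbol\xi^c-\mathbf r(\mathbf h)\|^2-O(\sqrt{M/N}),
$$

which proves (i).

For (ii), let $\mathbf h^c$ be the minimizers and consider the matrix $\operatorname{sign}F_i(\mathbf h^c)$. There are $2^{KM}$ choices of the $\mathbf h^c$. For each choice, a pixel's sign vector is an affine threshold function on $K$ points of $\mathbb R^M$. Such functions have VC dimension at most $M+1$, so Sauer's lemma allows at most $\sum_{r\le M+1}\binom Kr\le2^{KH}$ sign vectors. Here $H<0.47$ is the binary entropy of $1/10$.

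A Hamming ball of radius $KN/10$ contains at most $2^{KNH}$ matrices. The probability that some RBM matches the prototypes in nine tenths of the entries is thus at most $2^{KM+(2H-1)KN}\to0$. Each wrong sign contributes at least $m^2$ to the squared distance, which proves (ii). Restricting to $\Theta(N)$ pixels changes nothing in the argument. ∎

We will also use a standard drift estimate, of the kind developed by Hajek [19].

**Lemma 1.** *Let $Z_t$ be an adapted process with steps of size at most $\omega$ and with $Z_0\le z$. Suppose its conditional mean step is at most $-c_*\omega$ whenever $Z_t\in[z,z+\ell]$, where $\ell\ge2\omega$. Then $Z_t$ exceeds $z+\ell$ within $T$ steps with probability at most $T^2\exp(-c_*\ell/4\omega)$. If the hypotheses hold up to a stopping time, so does the conclusion.*

*Proof.* Suppose the last passage through the interval takes $r$ steps. During it, the martingale part of $Z$ gains at least $\ell/2+c_*\omega r$. Its increments are bounded by $2\omega$, so Azuma's inequality bounds the probability by

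$$
\exp\!\big[-(\ell/2+c_*\omega r)^2/(8r\omega^2)\big]\le\exp(-c_*\ell/4\omega).
$$

Sum over $r$ and the starting time. ∎

### B. Proof of Theorem 1

Here $c,C>0$ depend only on $\rho$ and $m$. We use the time variables $u=\eta t$ and $\tau=Nu$, so one update advances $\tau$ by $\eta N\le1$. Integrals denote sums over updates. Fix a small constant $\delta_1>0$ and put $u_1=\eta\lfloor\delta_1/(\eta M)\rfloor\sim\delta_1/M$. Steps 1–3 concern $u\le u_1$.

*Step 1: initial state and error terms.* Let $x_j=m\sum_{i\in A}W_{ij}$ and $s_j=\operatorname{sign}x_j(0)$. W.h.p. each sign is taken by at least $M/4$ units, and for all $i,j$,

$$
|W_{ij}(0)|\le\frac{\log N}{\sqrt N},\quad \|\mathbf W_j(0)\|\le2,\quad |x_j(0)|\ge N^{-1/5},\quad \mathbb E_{\mathbf v}\Big(\sum_{i\in B}W_{ij}(0)v_i\Big)^2\le5 .
$$

The third bound fails with probability $O(MN^{-1/5})$. The last quantity is a sum $\sum_r\lambda_r\gamma_r^2$ with independent standard Gaussians $\gamma_r$, where $\sum_r\lambda_r\le1$ and $\max_r\lambda_r\le1/L$. By Ref. [20], such a sum exceeds $\sum\lambda_r+2(z\sum\lambda_r^2)^{1/2}+2z\max\lambda_r$ with probability at most $e^{-z}$. We take $z=L$.

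Write

$$
W_{ij}(u)=W_{ij}(0)+\int_0^u(P_{ij}-Q_{ij})+\mathcal M_{ij}(u),
$$

where $P_{ij}=\mathbb E[v_i\sigma(J_j)]$, $Q_{ij}=\mathbb E[v_i'h_j']$ and $\mathcal M_{ij}$ is a martingale. Its variance proxy is $O(u\eta/n_b)=O(uN^{-3/2})$. Azuma's maximal inequality on dyadic time intervals gives, w.h.p. and uniformly,

$$
N|\mathcal M_{ij}|\le\sqrt{\tau+1}\,N^{-1/4}\log N. \tag{S1}
$$

The same bound holds for the martingale part of $a_i$.

Given the preceding hidden state, the $v_i'$ are independent, with means bounded by $|a_i|+\sum_j|W_{ij}|$. Deleting the term $W_{ij}v_i'$ from $J_j(\mathbf v')$ changes its sigmoid by at most $|W_{ij}|$ and makes it independent of $v_i'$. Each parameter has moved by at most $2u$, so

$$
|Q_{ij}|,\ |\mathbb Ev_i'|\le\bar Q:=CM(u+N^{-1/2}\log N)\le C\delta_1 . \tag{S2}
$$

The same bound on the movement gives $|a_i|+\sum_j|W_{ij}|\le5\delta_1$. This proves Eq. (7) up to time $u_1$.

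*Step 2: the rest of the current is small.* Decompose

$$
J_j=s(x_j+\chi_j)+Y_j,\qquad \chi_j=\sum_{i\in A}W_{ij}(n_i-m),\qquad Y_j=b_j+\sum_{i\in B}W_{ij}v_i .
$$

At fixed parameters, $s$, $\chi_j$ and $Y_j$ are independent. The root mean square (rms) of $\chi_j$ is at most $\|\mathbf W_j\|\le2+2\tau/\sqrt N$, and $|b_j|\le1$.

For any vector $\mathbf y$, the rms of $\mathbf y\cdot\mathbf v_B$ is at most $\sqrt{N/L}\,\|\mathbf y\|$. By Cauchy–Schwarz, it follows that $\|(P_{ij})_{i\in B}\|\le\sqrt{N/L}$. The positive phase therefore contributes at most $\tau/L$ to the rms of $Y_j$. By Eq. (S2), the negative phase contributes at most $\tau\bar Q/\sqrt L$. By Eq. (S1), the martingale contributes at most $1+\tau/L$. Altogether,

$$
\operatorname{rms}\chi_j+\operatorname{rms}Y_j\le C\big(1+\tau/L+\tau\bar Q/\sqrt L\big). \tag{S3}
$$

The right side is at most $C$ for $\tau\le L$, and at most $C\tau/\sqrt L$ for $\tau\ge L$.

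*Step 3: every unit locks onto $s$.* We have $\mathbb E|N^{-1}\sum_{i\in A}v_i-\rho ms|\le N^{-1/2}$. The drift of $x_j$ per unit $\tau$ is therefore

$$
\rho m^2\,\mathbb E[s\,\sigma(J_j)]+O(\bar Q+N^{-1/2}). \tag{S4}
$$

Consider first $\tau\le L$, and drop the index $j$. Then

$$
\mathbb E[s\,\sigma(J)]=\tfrac12\mathbb E[\sigma(Y+\chi+x)-\sigma(Y-\chi-x)].
$$

In the second term, replace $-\chi$ by $\chi$, one summand at a time. The first two moments of the summands agree and $\sigma'''$ is bounded. By Taylor's theorem, the total error is $O(\sum_i|W_{ij}|^3)=O(N^{-1/2}\log^3N)$. What remains is

$$
\psi(x)=\tfrac12\mathbb E[\sigma(Y+\chi+x)-\sigma(Y+\chi-x)].
$$

This function is odd and increasing in $x$. By Eq. (S3), $|Y+\chi|\le C$ with probability at least $3/4$. Hence $\psi(x)\ge c\min(x,1)$ for $x\ge0$.

Let $y=s_jx_j$. The martingale and all the error terms above accumulate to a quantity $e$ with $|e|=O(N^{-1/4}\log^2N)$. Put $z=y-e$, so that $z_0\ge N^{-1/5}$. By induction, $y_t\ge z_t/2$ and

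$$
z_{t+1}\ge z_t+c\,\eta N\min(z_t,1).
$$

Thus $z$ reaches $1$ by $\tau=C\log N$, which is below $L/2$ when $C_0$ is large. It then grows linearly, giving $y\ge cL$ when $\tau$ reaches $L$.

For $\tau\ge L$ we show by induction that $y\ge c_1\tau$, for a small constant $c_1$. While this holds, Eq. (S3) and Chebyshev's inequality give

$$
P\big(h_j\ne\mathbb 1\{s=s_j\}\big)\le\frac{C}{c_1^2L}+e^{-c_1L/2}=o(1). \tag{S5}
$$

By Eq. (S4), the drift of $y$ is then at least $\rho m^2/2-C\delta_1-o(1)\ge\rho m^2/3$. Its martingale part is $o(\tau)$ by Eq. (S1). This closes the induction.

Equation (S5) implies that $P_{ij}=s_jm/2+o(1)$ on $A$ and $P_{ij}=o(1)$ on $B$. The initial weights, the martingales and the period $\tau\le L$ each contribute $o(u_1)$ to a weight. Also $\mathbb Ev_i=0$. Hence, at time $u_1$,

$$
\Big|W_{ij}-\frac{m u_1}2s_j\mathbb 1\{i\in A\}\Big|\le C\delta_1u_1,\qquad |a_i|\le C\delta_1u_1,\qquad |b_j|\le u_1. \tag{S6}
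$$

*Step 4: the frozen process.* Let $h^s_j=\mathbb 1\{s=s_j\}$. From time $u_1$ on, consider the process in which every hidden state in the chain of an example with sign $s$ is set to $\mathbf h^s$. Step 5 shows that it agrees with the true process w.h.p.

In the frozen process $\mathbf b$ is constant. Fix a pixel $i$, and let $M_s\ge M/4$ be the number of units of sign $s$. Define $f_s=sF_i(\mathbf h^s)$. Let $d_s$ be the accumulated value of $\eta\langle s(v_i-v_i')\mathbb 1\{\text{the example has sign }s\}\rangle$.

Then $s_jW_{ij}$ has changed by $d_{s_j}$, the bias $a_i$ has changed by $d_+-d_-$, and

$$
f_s-f_s(u_1)=(M_s+1)d_s-d_{-s}. \tag{S7}
$$

The mean step of $d_s$ is $\frac\eta2(\mu_i-\tanh f_s)$, where $\mu_i=m$ on $A$ and $\mu_i=0$ on $B$. The steps of $f_s$ are bounded by $\omega=C\eta M\le CN^{-5/6}$.

By Eq. (S6), initially $f_s\in[m\delta_1/10,\delta_1]$ on $A$. On $B$, initially $|f_s|\le\gamma/2$, with $\gamma=C\delta_1^2$. We now apply Lemma 1, using $M\to\infty$. Each application fails with probability at most $T^2\exp[-\Omega(N^{5/6})]$.

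- On $B$, while $|f_\pm|\le\gamma$, a field with $|f_s|\ge\gamma/2$ has an inward mean step of at least $c\gamma\eta M$. Hence $|f_\pm|\le\gamma$ throughout.
- On $A$, a field below its initial value has mean step at least $\frac\eta2[(M_s+1)m/2-2]\ge c\eta M$. Hence $f_s\ge f_s(u_1)-\gamma\ge m\delta_1/20$.
- On $A$ with $m<1$, the mean step is at most $-c\eta M$ above $\operatorname{artanh}m+1$. Hence $f_s\le\operatorname{artanh}m+2$.

If $m=1$, both $d_\pm$ are nondecreasing on $A$. Then $f_s$ increases only when some $v_i'\ne s$, which has probability at most $e^{-2f_s}$ per example. So in all cases $f_s\le2N^{1/3}$ w.h.p.

The $2\times2$ matrix in Eq. (S7) has an entrywise nonnegative inverse, with row sums at most $4/M$. Thus $|d_s|\le8\gamma/M$ on $B$, and $-4\gamma/M\le d_s\le8N^{1/3}/M$ on $A$. Together with Eq. (S6), this yields

$$
\frac{m\delta_1}{4M}\le s_jW_{ij}\le\frac{9N^{1/3}}M\ \ (i\in A),\qquad |W_{ij}|,\,|a_i|\le\frac{C\delta_1^2}M\ \ (i\in B). \tag{S8}
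$$

For small $\delta_1$, this gives Eq. (7).

*Step 5: the frozen process is the true one.* For an example with sign $s$, the pixels in $A$ contribute at least $c\delta_1N/M$ to the mean of $ss_jJ_j$. The pixels in $B$ contribute at most $C\delta_1^2N/M$ in absolute value.

For a reconstruction drawn from $\mathbf h^s$, the variables $sv_i'$ are independent with means $\tanh f_s$. The mean of $ss_jJ_j$ is then at least $(c\delta_1^2-C\delta_1^4)N/M-u_1$.

In both cases the margin is $\Omega(N/M)$. By Eq. (S8) and Hoeffding's inequality, half of it is lost with probability at most $\exp[-\Omega(N^{1/3})]$. Otherwise, unit $j$ differs from $h_j^s$ with probability $\exp[-\Omega(N/M)]$. At most $T^4=\exp(4N^{1/4})$ hidden variables are sampled, so a union bound completes the proof. ∎

### C. Proof of Theorem 2

Here $K$, $M$ and $S$ are all $N^{o(1)}$. For $c=(s,\boldsymbol\pi)$, write $\bar c=(-s,\boldsymbol\pi)$.

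*The first ranking.* The initial currents $\mathbf W_j\cdot\boldsymbol\xi^c$ are standard Gaussians, independent across units. Put $z^2=1.98\log M$. For each class, the number of currents above $z$ is binomial with mean $K^{0.06-o(1)}$. So w.h.p. every class has at least two such currents.

A given unit exceeds $z$ on two classes of normalized overlap $r$ with probability at most $e^{-z^2/(1+r)}$, by the Gaussian tail bound for the sum of the two currents. The $K/2$ pairs $\{c,\bar c\}$ have $r=2/3$, and all other pairs have $r\le1/6+o(1)$. The probability that any unit exceeds $z$ twice is therefore at most

$$
KM^{-0.18}+K^2M^{-0.69}=o(1).
$$

Hence the first winners $w(c)$ and the first runners-up $r(c)$ are $2K$ distinct units.

*Error terms.* W.h.p. every minibatch has class frequencies $K^{-1}(1+O(N^{-1/4+o(1)}))$. All weights remain $O(K^2)$, so the term $I_jW_{ij}$ in Eq. (5) has relative size $N^{-1+o(1)}$. The initial weights and the total CD displacement are $N^{-1/2+o(1)}$. Given the rankings, these errors accumulate to $N^{-1/4+o(1)}$ per parameter, and we omit them below.

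*Later rankings.* We claim that after each update, for some $y\ge0$,

$$
\mathbf W_{w(c)}=\boldsymbol\xi^c+y(\boldsymbol\xi^c-0.4\,\boldsymbol\xi^{\bar c}),\qquad \mathbf W_{r(c)}=-0.4\,\boldsymbol\xi^c,
$$

with all other weights zero. This holds after the first update, with $y=0$. In such a state, the currents on $\boldsymbol\xi^c$, divided by $N$, take the following values up to $o(1+y)$.

| Unit | Current |
|---|---|
| $w(\pm c)$ | $\pm(1+11y/15)$ |
| $w(\pm\bar c)$ | $\pm(2/3+4y/15)$ |
| $w(s',\boldsymbol\pi')$ with $\boldsymbol\pi'\ne\pm\boldsymbol\pi$ | $ss'(1/6+7y/30)$ |
| any other unit | at most $0.4$ |

So $w(c)$ wins and $w(\bar c)$ is the runner-up. Equation (5) then preserves the claimed form and increases $y$ by $\varepsilon_t/1.4$. At the end of the schedule, $y=\Theta(K^2)$.

*Reconstruction.* All the units $w(\cdot)$ are saturated. On $\boldsymbol\xi^c$, the active ones are $w(c)$, $w(\bar c)$ and those $w(s,\boldsymbol\pi')$ with $\boldsymbol\pi'\ne\pm\boldsymbol\pi$. The last group cancels in pairs on $B$. The sum of the active weight vectors is therefore

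$$
\big((2L-2)(1+1.4y)\,s\mathbf 1_A,\ \ 2(1+0.6y)\,\boldsymbol\pi\big).
$$

All remaining units, whatever their states, contribute at most $0.4K+o(1)$ to each field. Hence $\xi_i^cF_i=\Omega(K^2)$ for every $i$. By Eq. (3), the same holds for $\xi_i^c\Lambda_i$. Both errors tend to zero. ∎

### D. Proof of Theorem 3

Constants now depend only on $m$ and $q$. Let $\delta_0=c_0\delta/\sqrt K$ with $c_0$ small, and let $T_0=\lceil C_1p^{-1}\log N\rceil$ with $C_1$ large. The schedule has two stages.

- The *fast stage* has $\varepsilon=1$ and $\lambda=1/(4T_0)$. It lasts until $S_1=t_1+T_0$, where $t_0=\lceil\lambda^{-1}\log((D+G)/\delta_0)\rceil$ and $t_1=t_0+\lceil\lambda^{-1}\log(1/\delta_0)\rceil$.
- The *slow stage* has $\varepsilon=\delta_0^2/(C_1\log N)$ and $\lambda=0$. It lasts $S_2=\lceil C_1\log N/(p\varepsilon)\rceil$ updates.

Then $S=S_1+S_2$ obeys the stated bound, and we may assume $S\le T$. Since $K\le1/p\le N^{1/3}$, both $\eta/\lambda$ and $\eta S_2$ are $o(\delta_0)$.

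*Step 1: typical data.* Hoeffding and Chernoff bounds give the following w.h.p.

1. The class frequencies in the training set satisfy $\hat p_c\ge p/2$. The class means satisfy $|\hat\mu_i^c-m\xi_i^c|\le\delta_0$.
2. Every class occurs among any $T_0$ consecutive modulation inputs in $[t_0,S_1]$. It also occurs at least $pS_2/4$ times in the slow stage.
3. For any two modulation inputs, $\kappa=\mathbf v\cdot\tilde{\mathbf v}/N-\vartheta$ lies in $[0.9\alpha,1]$ if their classes agree, and in $[-2,-0.9\alpha]$ otherwise.

For the last item, independent examples have mean overlap $(\vartheta+\alpha)N$ within a class and at most $(\vartheta-\alpha)N$ across classes. A repeated example has $\kappa=1-\vartheta\in[\alpha,1]$.

*Step 2: the fast stage gives each class a unit.* Use the norm $\|X_j\|=\max(\|\mathbf W_j\|_\infty,|b_j+\Gamma|/N)$. We can write

$$
X_j=w_j\,\phi(\mathbf v^j)+E_j .
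$$

Here $\mathbf v^j$ is the last input won by unit $j$, and $w_j\in[0,1]$, with $w_j=0$ if it has won none. The remainder $E_j$ comes from the initialization and from CD. For $t\ge t_0$,

$$
\|E_j\|,\ \|\mathbf a\|_\infty\le(1-\lambda)^t(D+G)+2\eta/\lambda\le2\delta_0 .
$$

The normalized current $\hat J_j=(J_j+\Gamma)/(GN)$ thus equals $w_j\kappa$, up to an error $O(\delta_0)\le\alpha^2/100$. Note that $J_j>0$ exactly when $\hat J_j>\alpha^2/4$.

Count only wins after $t_0$. Call a unit the *owner* of class $c$ if it won the latest input of that class and has won nothing since. Call all other units *spares*.

An owner has a negative current on every other class, so the factor $1-\Delta$ is never applied to it there. Its last win was at most $T_0$ steps ago, so $w_j\ge3/4$. Its current therefore satisfies

$$
\hat J_j\ge2\alpha/3\ \text{ on its own class},\qquad \hat J_j\le-2\alpha/3\ \text{ on all others}. \tag{S9}
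$$

We claim that an owner wins the next input of its class. Consider another unit $j'$ whose stored input belongs to that class, and look back at the owner's last win.

- If $j'$ had $J_{j'}>0$ at that time, it was depressed, so $w_{j'}\le1-\Delta\le\alpha/2$.
- Otherwise $0.9\alpha w_{j'}\le\alpha^2/4+\alpha^2/100$, which again gives $w_{j'}\le\alpha/2$.

In both cases its present current is below $2\alpha/3$. Every remaining unit has $\hat J\le\alpha^2/100$. This proves the claim.

An owner can thus lose its class only by winning an unowned class, which it then owns. In particular, it never becomes a spare. Hence a spare has won nothing since $t_0$. From $t_1$ on, every spare has $w_j\le\delta_0$ and $|\hat J_j|=O(\delta_0)$.

Now suppose that an unowned class appears after $t_1$. Fewer than $K\le M$ units are owners, so a spare exists. By Eq. (S9) it outranks every owner, and the class acquires an owner without displacing another. After $T_0$ further steps all classes are owned. We label the owner of class $c$ by $c$.

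*Step 3: the slow stage averages out the noise.* By induction, $X_c$ remains a nonnegative combination of vectors $\phi(\mathbf v)$ from class $c$, with total weight in $[3/4,1]$, plus a remainder of norm $O(\delta_0)$. The spares keep norm $O(\delta_0)$. Indeed, in such a state Eq. (S9) still holds and no spare has $J_j>0$. The owner therefore always wins, and no unit is depressed.

At time $S$, the content inherited from the fast stage has weight at most $(1-\varepsilon)^{pS_2/4}\le\delta_0$. The rest is a weighted sum of class-$c$ inputs, whose squared weights add up to at most $\varepsilon$. Given the training set and the sequence of classes, these inputs are independent. Hoeffding's inequality and $Gm=\beta$ give, w.h.p.,

$$
|W_{ic}-\beta\xi_i^c|,\quad |a_i|,\quad \frac{|b_c+\Gamma+G\vartheta N|}N,\quad \|X_{\rm spare}\|\ \le\ C\delta_0. \tag{S10}
$$

*Step 4: CD preserves the solution.* After time $S$, consider the frozen process in which only unit $c$ is active throughout the chain of a class-$c$ example. In it, $\mathbf b$ and the spare weights are constant.

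Fix a pixel $i$ and let $\mathbf z=(a_i,W_{i1},\dots,W_{iK})$. The mean step of $W_{ic}$ is

$$
\eta\,\hat p_c\,[\hat\mu_i^c-\tanh(a_i+W_{ic})],
$$

and the step of $a_i$ is the sum of the steps of the $W_{ic}$. So $a_i-\sum_cW_{ic}$ is conserved.

Let $\mathbf z^*$ be the point with the same conserved value at which $a_i+W_{ic}=\operatorname{artanh}\hat\mu_i^c$ for all $c$. At time $S$ these equations have residuals $r_c=O(\delta_0)$. They are solved by adding $\bar r=\sum_cr_c/(K+1)$ to $a_i$ and $r_c-\bar r$ to $W_{ic}$. Thus $\|\mathbf z(S)-\mathbf z^*\|_\infty=O(\delta_0)$. The squared distance $V=\|\mathbf z-\mathbf z^*\|_2^2$ therefore starts below $\delta_2^2$, where $\delta_2=Cc_0\delta$.

Write $\mathbf z-\mathbf z^*=(y_0,y_1,\dots,y_K)$. The conservation law says that $y_0=\sum_{c}y_c$, and hence

$$
\sum_c(y_0+y_c)^2=\sum_cy_c^2+(K+2)y_0^2\ge V .
$$

The derivative of $\tanh$ is bounded below on bounded sets, and each step of $\mathbf z$ has squared length at most $8\eta^2$. So while $V\le1$, the steps of $V$ are $O(\eta)$, and their mean is at most

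$$
-c\,\eta\,p\,V+8\eta^2 .
$$

Lemma 1, applied on $[\delta_2^2,2\delta_2^2]$, keeps $V\le2\delta_2^2$ up to time $T$, except with probability $T^2\exp[-\Omega(N^{2/3})]$. For small $c_0$, we conclude that

$$
|W_{ic}-\beta\xi_i^c|\le\delta/2,\qquad |a_i|\le\delta/2\qquad (S\le t\le T). \tag{S11}
$$

*Step 5: the frozen process is the true one.* Let $\mathbf v$ be either an example of class $c$ or a reconstruction drawn with only unit $c$ active. By Eq. (S11) and Hoeffding's inequality, except with probability $e^{-\Omega(N)}$,

$$
\boldsymbol\xi^c\cdot\mathbf v/N\ge m-2\delta,\qquad \boldsymbol\xi^{c'}\cdot\mathbf v/N\le mq+2\delta\quad(c'\ne c).
$$

Equations (S10) and (S11) then give

$$
\frac{J_c}{GN}\ge\alpha-\frac{\alpha^2}4-C\delta,\qquad
\frac{J_{c'}}{GN}\le-\alpha+C\delta,\qquad
\frac{J_{\rm spare}}{GN}\le-\frac{\alpha^2}4+C\delta_0 .
$$

For small $\delta$, every current has the required sign and is of order $N$. A union bound over all the samples drawn shows that the two processes agree up to time $T$ w.h.p.

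The same estimates apply to a fresh example. Its hidden state identifies its class, and Eq. (S11) gives $|F_i-\beta\xi_i^c|\le\delta$. The MSE is thus at most $1-m^2+\delta^2+o(1)$. By Eq. (3), $\Lambda_i=2(a_i+W_{ic})+o(1)$, which has the sign of $\xi_i^c$. The classification error is therefore $(1-m)/2+o(1)$. ∎

---

## References

[1] N. Frémaux and W. Gerstner, Front. Neural Circuits **9**, 85 (2016).

[2] G. E. Hinton, Neural Comput. **14**, 1771 (2002).

[3] B. Tambaş, A. L. Subaşı, and A. Kabakçıoğlu, arXiv:2505.06902.

[4] D. Krotov and J. J. Hopfield, Proc. Natl. Acad. Sci. USA **116**, 7723 (2019).

[5] A. Decelle, G. Fissore, and C. Furtlehner, J. Stat. Phys. **172**, 1576 (2018).

[6] M. Harsh, J. Tubiana, S. Cocco, and R. Monasson, arXiv:1912.12942.

[7] D. Bachtis, G. Biroli, A. Decelle, and B. Seoane, arXiv:2405.14689.

[8] Y. Xu, F. Krzakala, and L. Zdeborová, arXiv:2505.18046.

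[9] Y. Khoo and J. Pan, arXiv:2612.05267.

[10] G. C. Süleymanoğlu, arXiv:2603.02525.

[11] T. Moraitis *et al.*, arXiv:2107.05747.

[12] M. Zhou, W. Xu, M. Fazel, and S. S. Du, arXiv:2506.06584.

[13] H. Larochelle, M. Mandel, R. Pascanu, and Y. Bengio, J. Mach. Learn. Res. **13**, 643 (2012).

[14] D. E. Rumelhart and D. Zipser, Cogn. Sci. **9**, 75 (1985).

[15] G. A. Carpenter and S. Grossberg, Comput. Vis. Graph. Image Process. **37**, 54 (1987).

[16] L. Xu, A. Krzyżak, and E. Oja, IEEE Trans. Neural Netw. **4**, 636 (1993).

[17] B. Fritzke, Neural Process. Lett. **5**, 35 (1997).

[18] M. Pezeshki *et al.*, in *Advances in Neural Information Processing Systems* **34** (2021).

[19] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).

[20] B. Laurent and P. Massart, Ann. Stat. **28**, 1302 (2000).
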